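\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\def\<{\langle}\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
\newcommand{\pt}{\partial_t}\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\bg}{\mathbf{g}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Small data blow-up for wave maps]{Concerning Small Data Blow-up for Wave Maps on Asymptotically Euclidean Manifolds}
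\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a metric on $\R^3$, spherically symmetric and Euclidean outside a ball, and a compact Riemannian target, for which wave maps with arbitrarily small $C_0^\infty$ data can blow up in finite time. The equation satisfies the null condition and has a positive conserved energy. Thus global and almost global existence can both fail, even for geometric equations, once the non-trapping hypothesis is dropped.
\end{abstract}

\maketitle\tableofcontents

\section{Introduction and Main Results}

The subject of this paper is the role of the non-trapping hypothesis for nonlinear waves on asymptotically Euclidean manifolds. We shall show that, in dimension $d=3$, a stable photon sphere can make a wave map with arbitrarily small smooth data form a singularity.

In three dimensional Minkowski space, wave equations that are quadratic in the derivatives of the unknown have solutions up to time $\exp(c/\de)$ for data of size $\de$, by John and Klainerman \cite{JK}. Under the null condition the solutions are global, by Christodoulou \cite{Ch} and Klainerman \cite{Kl}. In particular, wave maps into any smooth target are global when the data are small, smooth and localized. Large data may lead to self-similar blow-up, as was found by Shatah \cite{Sh}; see also Turok and Spergel \cite{TS}.

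Keel, Smith and Sogge \cite{KSS} showed how to derive almost global existence from local energy estimates. Building on work of Bony and H\"afner \cite{BH}, Sogge and Wang \cite{SW} carried this out for semilinear equations on non-trapping asymptotically Euclidean manifolds. For global existence under the null condition on curved backgrounds, see Wang and Yu \cite{WY} and Yang \cite{Ya}. Unstable trapping can also be allowed, as in Metcalfe and Sogge \cite{MS}, Luk \cite{Lu}, and Dafermos, Holzegel, Rodnianski and Taylor \cite{DHRT}. All of these works use local energy estimates that lose at most finitely many derivatives.

No such estimate holds when the trapping is stable. There are then quasimodes (Ralston \cite{Ra}), and one can expect only logarithmic decay (Burq \cite{Bu}). Keir \cite{Ke} proved that this occurs on ultracompact stars, and suggested that it leads to nonlinear instability. Benomio, C\'ardenas-Avenda\~no, Pretorius and Sullivan \cite{BCPS} observed numerically that higher derivatives grow for the defocusing cubic equation near a stable photon sphere. They point out that the global theory under the null condition is largely unexplored on such backgrounds. The closest theorem that we know of is due to Kehle and Moschidis \cite{KM}, who obtained inflation of higher Sobolev norms for a quasilinear cubic equation on Schwarzschild--AdS space-times. These results concern growth, and not breakdown. For an equation with a positive conserved energy there is a wide gap between the two: by scaling, one expects that a solution of tiny energy can become singular only by focusing that energy on a correspondingly tiny scale.

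Our method is to write down the solutions first and then to choose the target so that the equation holds. This strategy is borrowed from Tao's work \cite{Ta} on large data blow-up for supercritical defocusing systems. It applies to wave maps because of the relation between the tension field and the stress-energy tensor, due to Baird and Eells \cite{BE}. To keep the target smooth while the data tend to zero, we use rational approximations of a Liouville number, in the spirit of Anosov and Katok \cite{AK}. The singularity itself is modeled on the solution of \cite{Sh}, \cite{TS}.

We turn to the statements. Let $\fg=\sum g_{ij}dx^idx^j$ be a smooth metric on $\R^3$ such that, for some $\rho>0$ and all multi-indices $\gamma$,
\begin{equation}\tag{H1}\label{H1}
\pa_x^\gamma(g_{ij}-\de_{ij})=O(\<x\>^{-|\gamma|-\rho}).
\end{equation}
Let $c=\sum_{n\ge1}2^{-n!}$, and let $(\al(y),\be(y))$ be the solution near $y=0$ of
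\begin{equation}\label{ode}
\begin{gathered}
\al'\cos2\al=2c\cos^2\al-1-\be\sin2\al,\qquad \be'=2\be\al'\tan\al-\be^2-c^2,\\
\al(0)=0,\qquad\be(0)=1.
\end{gathered}
\end{equation}
In place of non-trapping we assume that, for some $y_0>0$, $(\R^3,\fg)$ contains a relatively compact shell $\{|y|<y_0\}\times S^2$ on which
\begin{equation}\tag{H2$'$}\label{H2}
\fg=dy^2+\cos^2\al(y)\,d\omega^2 .
\end{equation}
Since $\al'(0)=2c-1>0$, the sphere $y=0$ is a stable photon sphere. Clearly there are metrics with these properties that are spherically symmetric and Euclidean outside a ball.

Put $\Box_\fg=\pt^2-\Delta_\fg$ and $Q(u,v)=\pt u\,\pt v-g^{ij}\pa_iu\,\pa_jv$. Wave maps into a Riemannian manifold $(\CN,h)$ are the solutions of
\begin{equation}\label{wm}
\begin{cases}
\Box_\fg u^A+\Gamma^A_{BC}(u)\,Q(u^B,u^C)=0,\quad (t,x)\in\R_+\times\R^3,\\
u(0,x)=u_0(x),\quad \pt u(0,x)=u_1(x),
\end{cases}
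\end{equation}
where $\Gamma$ denotes the Christoffel symbols of $h$. Smooth data that are constant outside a compact set determine a unique maximal smooth solution, and the speed of propagation is finite (see \cite{SS}). Our main result is the following.

\begin{thm}\label{thm-main}
Assume \eqref{H1} and \eqref{H2}, and let $\CN$ be any closed manifold of dimension at least $20$. There are a smooth Riemannian metric $h$ on $\CN$, a point $o\in\CN$, and positive numbers $\de_M\to0$ with the following property. For each integer $M\ge1$ there are smooth data $(u_0,u_1)$, equal to $(o,0)$ outside a fixed ball, such that
\[
\|u_0\|_{C^M}+\|u_1\|_{C^M}\le\de_M
\]
in a fixed chart centered at $o$, and such that the smooth solution of \eqref{wm} has finite life span
\[
T_M\le\exp\big(\de_M^{-1/M}\big).
\]
\end{thm}

So there is no small data global existence theorem for \eqref{wm}, and no almost global one, no matter how many derivatives of the data are assumed to be small.

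The main ingredient is a construction for one value of $M$ at a time. Let $\CN_0$ be the set of points $(w,z_1,z_2,\zeta,\sigma)$ with
\[
w\in\C^6,\quad z_1\in\R,\quad z_2\in\R/100\Z,\quad \zeta,\sigma\in\R^3,\qquad |w|,|z_1|,|\zeta|,|\sigma|<20,
\]
and let $\CO_M\subset\CN_0$ be the open set where $|w_6-2^{-M}w_1|<2^{-M-2}|w_1|$. We fix $x_0=(0,e_1)$ on the photon sphere. Near $x_0$ we use coordinates $x=(y,x_2,x_3)$, where $(x_2,x_3)$ are normal coordinates on $S^2$ at $e_1=(1,0,0)$.

\begin{thm}\label{thm-step}
Assume \eqref{H1} and \eqref{H2}. There is a Riemannian metric $h_0$, smooth and positive on the closure of $\CN_0$, for which the following holds. Given $M\ge1$ and small $\ep>0$, there are a number $0<\de\le\ep$, times $0<t_1<t_*\le\exp(\de^{-1/M})$, a smooth symmetric tensor $k$ supported in $\CO_M$ with $\|k\|_{C^M}\le\ep$, and a smooth wave map $u$ into $(\CN_0,h_0+k)$, defined on the union of $[0,t_1]\times\R^3$ and the small cone
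\[
\CK=\{t_1\le t<t_*,\ |x|\le2(t_*-t)\},
\]
such that:
\begin{enumerate}
\item[(i)] the data of $u$ are supported in the shell and have $C^M$ norm at most $\de$;
\item[(ii)] along $u$ we have $w_6=2^{-M}w_1$ and $|w|,|z_1|,|\zeta|,|\sigma|\le15$;
\item[(iii)] near the vertex of $\CK$, the $\sigma$ component of $u$ equals $x/(t_*-t)$.
\end{enumerate}
\end{thm}

Each component has its own task. The component $w$ is a small trapped free wave, from whose value one can read off $x$ and $t$. A perturbation of the target that depends on $w$ therefore acts as a force that we can prescribe in space and time. We use it to move energy very slowly from a low frequency wave in $z_1$ to a high frequency wave in $z_2$. The energy is tiny, but the second wave focuses, and near the focus it winds many times around a hyperbolic closed geodesic of the target. During the last focusing this amplifies a negligibly small $\zeta$ to unit size. The map is then carried into a part of the target where $\sigma$ becomes singular.

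Some remarks on the scope of these results are in order. The target metric is built for the purpose and depends on $\fg$; we make no claim for spheres or for analytic targets. The photon sphere in \eqref{H2} is special, in that its lowest frequencies are exactly $l+c$, and we do not know whether every stable photon sphere would do. We do not show that the blow-up is stable. Finally, we show that the solution breaks down no later than $t_*$, without excluding an earlier singularity outside $\CK$ after time $t_1$.

\section{Prescribing a Wave Map}\label{sec-presc}

Let $\bg=dt^2-\fg$. Greek indices refer to space-time and are raised with $\bg$, while Latin indices $i,j$ are spatial and are raised with $\fg$. For a symmetric tensor $h$ on the target, not necessarily definite, and a map $u$, define a covector field along $u$ by
\[
\CE_h(u)_A=\nabla^\mu\big(h_{AB}(u)\pa_\mu u^B\big)-\tfrac12\pa_Ah_{BC}(u)\,Q(u^B,u^C).
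\]
This is minus the first variation of $\frac12\int\tr u^*h$. It is \emph{linear} in $h$, and if $h$ is Riemannian then $\CE_h(u)=0$ is the wave map equation. The variational description gives $\CE_{\pi^*K}(u)=\pi^*\CE_K(\pi\circ u)$ for any smooth map $\pi$. If $K$ is a tensor on space-time itself, then
\begin{equation}\label{stress}
\CE_K(\id)_\nu=\nabla^\mu T_{\mu\nu}=\pt T_{0\nu}-\nabla^iT_{i\nu},\qquad T=K-\tfrac12(\tr K)\bg .
\end{equation}
Since space-time has dimension four, $K=T-\frac12(\tr T)\bg$. We shall always specify $K$ by giving $T$.

In the next lemma the target is an open subset of Euclidean space, except that one coordinate may be periodic. A difference of periodic coordinates is to be composed with a fixed smooth periodic function that equals the identity near $0$.

\begin{lem}\label{lem-real}
Let $E$ map a manifold $W$ into the target, and let $\pi$ map a neighborhood of $E(W)$ to $W$, with $\pi\circ E=\id$. Let $\iota$ map an open subset of space-time to $W$, and let $\Theta$ be a one-form on $W$ with $\iota^*\Theta=dt$. Given a covector field $f$ along $E$ and a symmetric tensor $K$ on $W$, set
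\[
k=\pi^*K+2\ell\,(\pi^*\Theta)^2,\qquad \ell(P)=f(\pi P)\cdot\big(P-E(\pi P)\big).
\]
Then $u=E\circ\iota$ satisfies
\[
\CE_k(u)=-f+\pi^*\big(\CE_K(\iota)+E^*f\big).
\]
\end{lem}
\begin{proof}
The first term of $k$ contributes $\pi^*\CE_K(\iota)$. Since $\ell\circ u=0$ and $Q(t,t)=1$, the second contributes $-d\ell$. On $E(W)$ we have $d\ell=f-\pi^*E^*f$.
\end{proof}

Thus an error $f$ can be removed by changing the target, provided that we can solve $\CE_K(\iota)=-E^*f$. For this we shall need the following.

\begin{lem}\label{lem-div}
Let $\Omega$ be a connected Riemannian manifold with positive Ricci curvature, and let $\Omega'\Subset\Omega$. To each $\mathfrak e\in C_0^\infty(\Omega')$ with $\int\mathfrak e=0$ one can associate linearly a smooth vector field $V$ and a smooth symmetric tensor $S$, supported in a fixed compact set, so that
\[
\dv V=\nabla^i\nabla^jS_{ij}=\mathfrak e,\qquad \|V\|_{C^N}+\|S\|_{C^{N-1}}\les\|\mathfrak e\|_{C^N},\quad N\ge1.
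\]
\end{lem}
\begin{proof}
The existence of $V$ is the Poincar\'e lemma with compact supports, proved by a partition of unity and integration in coordinate cubes. Let $X=\Ric^{-1}V$ and $S_{ij}=\frac12(\nabla_iX_j+\nabla_jX_i)-(\dv X)g_{ij}$. The double divergence of a two-form vanishes, so
\[
\nabla^i\nabla^jS_{ij}=\nabla^i\nabla^j\nabla_iX_j-\Delta\dv X=\dv(\Ric X)=\mathfrak e.\qedhere
\]
\end{proof}

\section{The Unperturbed Target}\label{sec-target}

In this section we define $h_0$. In our coordinates near $x_0$ we have $g_{ij}=\de_{ij}+O(|x|^2)$. For $0\le r\le r_0$, with $r_0$ small, consider the rescaled metrics
\[
\bg_r=d\tau^2-g_{ij}(r\xi)\,d\xi^id\xi^j .
\]
Put $\varrho=-1-\tau$ and $U=\{-2<\tau<-1/2,\ |\xi|<3\}$. Choose a smooth function $\chi$ equal to $1$ for $\varrho\le1/4$ and to $0$ for $\varrho\ge1/2$, with $0\le\chi\le1$, and let
\[
\sigma_*(\tau,\xi)=\chi(\varrho)\,\xi/\varrho,\qquad h_S=\frac{4|d\sigma|^2}{(1+|\sigma|^2)^2}.
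\]
For the flat metric $\bg_0$, the map $\xi/\varrho$ is a wave map into $(\R^3,h_S)$. This is the solution of \cite{Sh}, \cite{TS} in stereographic coordinates, and it is easily checked by substitution. Our first lemma switches it on and adapts it to the curvature.

\begin{lem}\label{lem-trigger}
There are smooth symmetric tensors $k_r$ on $\R^4_{\tau,\xi}\times\R^3_\sigma$, depending smoothly on $r\in[0,r_0]$ and supported in a fixed compact subset of $U\times\R^3$, such that, with respect to $\bg_r$,
\[
\CE_{h_S+k_r}\big((\tau,\xi)\mapsto(\tau,\xi,\sigma_*)\big)=0\quad\text{for }\varrho>0,\ |\xi|\le2\varrho .
\]
The tensor $k_0$ involves only the differentials $d\tau$ and $d\xi$.
\end{lem}
\begin{proof}
We use Lemma \ref{lem-real} with $W=\{(\varrho,\bar\xi):|\varrho|<1,\ |\bar\xi|<3\}$, $\Theta=-d\varrho$, and
\begin{gather*}
E(\varrho,\bar\xi)=(-1-\varrho,\ \varrho\bar\xi,\ \chi(\varrho)\bar\xi),\qquad \iota(\tau,\xi)=(\varrho,\xi/\varrho),\\
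\pi(\tau,\xi,\sigma)=\big(\varrho,\ \tilde\chi(\varrho)\sigma+(1-\tilde\chi(\varrho))\xi/\varrho\big).
\end{gather*}
Here $\iota$ is defined for $\varrho>0$, and $\tilde\chi$ equals $1$ for $\varrho\le1/8$ and $0$ for $\varrho\ge1/5$.

Let $f=\CE_{h_S}(E\circ\iota)$, a combination of the $d\sigma^i$. It vanishes for $\varrho\ge1/2$. For $\varrho\le1/4$, only the difference between $\bg_r$ and $\bg_0$ contributes. This gives terms of the form $\varrho^{-2}(g^{ij}-\de^{ij})(r\varrho\bar\xi)$ and $r\varrho^{-1}(\pa g)(r\varrho\bar\xi)$, multiplied by smooth functions of $(r\varrho,\bar\xi)$. As $g_{ij}-\de_{ij}$ vanishes to second order, $f$ extends smoothly to all of $W$, and it is smooth in $r$.

By \eqref{stress} we must solve $\nabla_\mu T^{\mu\nu}=-f\cdot\nabla^\nu\sigma_*$. We take $T^{1\nu}=T^{\nu1}$ as the only nonzero components. The $y$-lines are unit speed geodesics, so $\Gamma^\nu_{11}=0$. Hence the equations with $\nu\ne1$ form a linear system of ordinary differential equations in $\xi_1$ for the $T^{1\nu}$ with $\nu\neq1$. The remaining equation is then an ordinary differential equation for $T^{11}$. Multiply the equations by $\varrho$, and note that $\varrho\pa_{\xi_i}=\pa_{\bar\xi_i}$ and $\varrho\pa_\tau=\bar\xi\cdot\pa_{\bar\xi}-\varrho\pa_\varrho$. All coefficients and right sides are now smooth on $W$. Integrating from $T=0$ at $\bar\xi_1=0$, we obtain a solution which is smooth on $W$ and in $r$, and which vanishes for $\varrho\ge1/2$. Since $\tau$ and $\xi=\varrho\bar\xi$ are smooth on $W$, the associated $K$ is a smooth tensor on $W$.

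Let $k_r$ be the tensor of Lemma \ref{lem-real}, multiplied by a cutoff that equals $1$ near $E(\{0\le\varrho\le3/4,\ |\bar\xi|\le2\})$ and is supported close to this set. If $r=0$, then $f$ and $K$ vanish for $\varrho\le1/4$, while for $\varrho\ge1/5$ the map $\pi$ does not depend on $\sigma$. This gives the last assertion.
\end{proof}

On the $(z_2,\zeta)$ variables we put the metric
\[
h_1=dz_2^2+|d\zeta-\zeta\,dz_2|^2 .
\]
On the universal cover, with $\zeta=e^{z_2}Y$, this is the hyperbolic metric $dz_2^2+e^{2z_2}|dY|^2$. The circle $\zeta=0$ is a closed geodesic. A map $z_2=\psi$, $\zeta=e^\psi Y$ is a wave map if and only if
\begin{equation}\label{hyp}
\Box\psi=e^{2\psi}Q(Y,Y),\qquad \Box Y+2Q(\psi,Y)=0 .
\end{equation}
For $\bg_0$ there is the explicit solution $u_*=(\psi_*,\zeta_*)$ given by
\begin{equation}\label{model}
\psi_*=-\log(2\cosh\tau),\qquad Y_*=\tfrac2{\sqrt3}(\xi+10e_1),\qquad \zeta_*=\frac{\xi+10e_1}{\sqrt3\cosh\tau}.
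\end{equation}
We consider it where $\tau\le-1/4$ and $|\xi|\le3|\tau|+10$. In this region $|\zeta_*|<12$, and
\begin{equation}\label{model2}
\begin{gathered}
u_*\text{ embeds the part where }\tau\ge-50,\\
|\zeta_*|>1\text{ on }\overline U,\qquad |\zeta_*|<1/2\text{ for }\tau\le-40 .
\end{gathered}
\end{equation}

If $\tilde u$ is an embedding of $U$ into the $(z_2,\zeta)$ variables, let $k_r[\tilde u]$ denote the push-forward of $k_r$ by $\tilde u\times\id$, extended by zero. We define
\begin{equation}\label{h0}
h_0=|dw|^2+dz_1^2+h_1+\ep_0\big(h_S+k_0[u_*]\big).
\end{equation}
Because $k_0$ does not involve $d\sigma$, this is positive definite if the constant $\ep_0>0$ is small. Note that $k_0[u_*]$ is supported where $|\zeta|>1$.

\section{Trapped Waves}\label{sec-trapped}

Let $\Phi(y)=\int_0^y\tan\al$ and $\kappa(y)=\exp\int_0^y\be$. By decreasing $y_0$, we may assume that on the shell $\kappa'>0$, $\Phi''>0$ and $\Ric>0$. For the last condition, note that the sectional curvatures of the coordinate planes at $y=0$ are $1$ and $(2c-1)^2$. Set
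\[
Z=e^{it-\Phi(y)}\omega\in\C^3,\qquad Z_\pm=Z_1\pm iZ_2 .
\]

\begin{lem}\label{lem-exact}
If $H$ is a homogeneous harmonic polynomial on $\R^3$, then $\kappa(y)e^{ict}H(Z)$ solves the wave equation on the shell.
\end{lem}
\begin{proof}
If $H$ has degree $l$, we must show that $\phi=\kappa e^{-l\Phi}$ satisfies
\[
\phi''-2\al'\tan\al\,\phi'-l(l+1)\sec^2\al\,\phi+(l+c)^2\phi=0 .
\]
Divide by $\phi$ and use $\phi'/\phi=\be-l\tan\al$. The result is a quadratic polynomial in $l$. The coefficient of $l^2$ is $\tan^2\al-\sec^2\al+1=0$, and those of $l$ and $1$ vanish by the two equations \eqref{ode}.
\end{proof}

We now fix $M$ and introduce the parameters. Write the $n$-th partial sum of the series for $c$ as $a/b$, with $b=2^{n!}$ and $a$ odd. Then
\[
c=(a+\vep)/b,\qquad 0<\vep\le2b^{-n}.
\]
For a small $\eta>0$, put
\[
m=\lfloor\eta^{-1}\log(1/\vep)\rfloor,\qquad \La=e^{\eta^3m}\approx\vep^{-\eta^2},\qquad \la=\lfloor\vep^{-\eta}\rfloor,\qquad t_0=1/\vep .
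\]
Our estimates hold for any fixed number $N$ of derivatives, and we use them only for $N$ bounded in terms of $M$. The letter $C$ in an exponent denotes a number depending only on $M$. We first choose a large integer $J$ depending on $M$, then $\eta$ depending on $M$ and $J$, and finally we let $n\to\infty$. Implied constants may depend on $M,J,\eta$, but not on $n$. Thus every fixed power of $m$ or $b$ is $o(\La)$, and
\[
\La^C\ll\la^{1/100},\qquad \la^C\ll\vep^{-1/2}.
\]
We call a function \emph{negligible} if its $C^N$ norm is $O(\vep^J\la^C)$.

For $0<i\le3$ let $\Omega_i=\{x:|Z_+|>e^{-i\eta^3}\}$. These are thin solid tori around the equator $\{y=0,\ \omega_3=0\}$, and they do not depend on $n$. Let
\[
W=(\R/2\pi b\Z)_\theta\times(-1,2)_s\times\Omega_3,\qquad \iota(t,x)=(t,\vep t,x).
\]
Since $ct=(a\theta+s)/b$, the waves of Lemma \ref{lem-exact} may be regarded as functions on $W$. On $W$ we write $\pt=\pa_\theta+\vep\pa_s$.

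\subsection*{The coordinate waves}
Define
\[
v^0=\La^{-1}\kappa e^{ict}\big(Z_+^m,\ Z_+^{m+1},\ Z_+^mZ_3,\ Z_-^m,\ Z_-^{m+1},\ 2^{-M}Z_+^m\big).
\]
Let $v$ solve $\Box_\fg v=0$ on $\R\times\R^3$ with the same data as $\chi_0(y)v^0$, where $\chi_0\in C_0^\infty(-y_0,y_0)$ equals $1$ for $|y|\le y_0/2$. Then $v_6=2^{-M}v_1$. For some $c_0>0$ depending only on $y_0$, all derivatives of $\Box_\fg(\chi_0v^0)$ are $O(e^{-c_0m})=O(\vep^{c_0/\eta})$. By the energy inequality, if $\eta$ is small,
\begin{equation}\label{vv0}
v-\chi_0v^0\ \text{ is negligible for }|t|\le2/\vep .
\end{equation}
For these times we therefore have
\begin{equation}\label{inout}
|v_1|\gtrsim\La^{-2}\ \text{ on }\Omega_1,\qquad |v_1|\les\La^{-3}\ \text{ off }\Omega_2 .
\end{equation}

\begin{lem}\label{lem-inverse}
The map $v^0:W\to\C^6$ has a smooth left inverse $\pi$, defined in a $\La^{-C}$ neighborhood of its image, with $\|\pi\|_{C^N}\les\La^C$.
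\end{lem}
\begin{proof}
On $W$ we have $|v^0_1|=|v^0_4|\gtrsim\La^{-4}$. From $w=v^0$ we recover
\[
Z_+=w_2/w_1,\quad Z_3=w_3/w_1,\quad Z_-=w_5/w_4,\quad \kappa(y)e^{i(a\theta+s)/b}=\La w_1Z_+^{-m}.
\]
The modulus of the last quantity gives $y$, since $\kappa'>0$. The argument of $Z_+Z_-+Z_3^2=e^{2i\theta-2\Phi}$ gives $\theta$ modulo $\pi$. Write $\theta=\theta_0+\pi l$, with $l$ unknown modulo $2b$. We then know $\pi al+s$ modulo $2\pi b$. As $a$ is invertible modulo $2b$, and $s$ lies in an interval of length $3<\pi$, this determines $l$ and $s$. Finally, $\omega$ is the unit vector in the direction of $\operatorname{Re}(e^{-i\theta}Z)$. Each step remains defined and smooth if $w$ is moved by $\La^{-C}$, and its derivatives are bounded by powers of $\La$, $m$ and $b$. (For such $w$, the map $\pi$ takes values in a slight enlargement of $W$.)
\end{proof}

\subsection*{The waves that exchange energy}
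For a small $\vartheta_0>0$ depending on $\eta$, consider the spherical harmonics
\[
H_l(\omega)=\operatorname{Re}\int_{-\vartheta_0}^{\vartheta_0}(\omega_1+i\omega_2\cos\vartheta+i\omega_3\sin\vartheta)^l\,d\vartheta .
\]
We have $H_l(e_1)=2\vartheta_0$. The integrands for $\vartheta$ and $\vartheta'$ are rotated highest weight harmonics. Their inner product in $L^2(S^2)$ is $c_l\cos^{2l}((\vartheta-\vartheta')/2)$, where $c_l=\int|\omega_1+i\omega_2|^{2l}d\omega\approx l^{-1/2}$. Hence $\|H_l\|^2_{L^2(S^2)}\les l^{-1}$. If $\vartheta_0$ is small enough, then $e^{-l\Phi}H_l$ and its derivatives are exponentially small in $l$ outside $\Omega_{1/2}$.

Take $\chi_1\in C_0^\infty(\Omega_1)$ equal to $1$ on $\Omega_{1/2}$, and define
\begin{align*}
p_2&=\la^{-7/8}\chi_1\kappa\sum_{\la\le l<2\la}e^{-l\Phi}H_l(\omega)\sin\big((l+c)(t-t_0)\big),\\
p_1&=\gamma\,\chi_1\kappa\,e^{-m^2\Phi}\operatorname{Re}(\omega_1+i\omega_2)^{m^2}\sin\big((m^2+c)(t-t_0)\big).
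\end{align*}
Both $\Box_\fg p_1$ and $\Box_\fg p_2$ are negligible. Let $\<\cdot\>$ denote the mean in $\theta$. Different values of $l$ are orthogonal for this mean, so
\[
\int\<(\pt p_2)^2\>\,dV_\fg\les\la^{-7/4}\cdot\la\cdot\la^2\cdot\la^{-1/2}\cdot\la^{-1}=\la^{-1/4}.
\]
We choose the constant $\gamma>0$ so that
\begin{equation}\label{equal}
\int\<(\pt p_1)^2\>\,dV_\fg=\int\<(\pt p_2)^2\>\,dV_\fg\les\la^{-1/4}.
\end{equation}
Then $\gamma\les\la^{-1/8}$. For $q=1,2$, the means $\<p_q^2\>$ and $\<(\pt p_q)^2\>$ do not depend on $s$, and
\begin{equation}\label{means}
\<p_q\pt p_q\>=\<p_q\pa_sp_q\>=\<\pt p_q\,\pa_ip_q\>=0,\qquad 0\le\<\pt p_q\,\pa_sp_q\>\le\<(\pt p_q)^2\>.
\end{equation}

Although its energy is small, $p_2$ is large near $(t_0,x_0)$. Indeed,
\[
D:=\pt p_2(t_0,x_0)\approx\la^{9/8},
\]
while derivatives of $p_2$ of order $N$ are $O(\la^{1/8+N})$ and $p_2(t_0,\cdot)=0$. Hence, in the variables
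\begin{equation}\label{rescale}
(\tau,\xi)=D\,(t-t_0,\,x),
\end{equation}
all derivatives of $p_2$ of order at least two are $O(\la^{-1/8})$. By Taylor's formula,
\begin{equation}\label{affine}
p_2=\tau+O(L^2\la^{-1/8})\ \text{ in }C^N\ \text{ for }|\tau|+|\xi|\les L:=2J\log(1/\vep).
\end{equation}

\section{Transfer of Energy}\label{sec-transfer}

Fix smooth functions $A_1(s),A_2(s)$ with $A_1^2+A_2^2=1$, such that $(A_1,A_2)=(1,0)$ for $s\le1/4$ and $(A_1,A_2)=(0,1)$ for $s\ge1/2$. On $W$ let
\[
z^0=(A_1p_1,\ A_2p_2),\qquad u^0=(v^0,z^0,0,0).
\]

\begin{prop}\label{prop-transfer}
There is a smooth symmetric tensor $k^{(1)}$ on $\CN_0$ with
\[
\|k^{(1)}\|_{C^N}\les\La^C\la^{-1/4}+\vep\la^C
\]
such that $\CE_{h_0+k^{(1)}}(u^0\circ\iota)$ is negligible for $x\in\Omega_2$ and $-1\le t\le t_0+2$. On the support of $k^{(1)}$, the point $w$ is within $\La^{-10}$ of $v^0(\pi w)$, and the $x$ coordinate of $\pi w$ lies in a fixed compact subset of $\Omega_1$. Moreover, $k^{(1)}$ vanishes when $\pi w$ has $s\ge3/4$ and $x$ in a fixed neighborhood of $x_0$.
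\end{prop}
\begin{proof}
Since $\zeta=\sigma=0$ along $u^0$, we have $\CE_{h_0}(u^0\circ\iota)=\Box_\fg z^0\cdot dz$. Up to a negligible error this equals $f=F\cdot dz$, where
\[
F_q=2\vep A_q'\,\pt p_q+\vep^2A_q''\,p_q,\qquad q=1,2 .
\]
We apply Lemma \ref{lem-real} with $E=u^0$, $\Theta=d\theta$, and $\pi$ from Lemma \ref{lem-inverse}. We look for the tensor on $W$ in the form
\[
\tilde K=K_{\mu\nu}dx^\mu dx^\nu+2G_\mu dx^\mu(ds-\vep\,d\theta),\qquad dx^0=d\theta .
\]
Locally $(\theta,x,s-\vep\theta)$ are coordinates on $W$ with coordinate vector fields $\pt,\pa_i,\pa_s$, and the last coordinate is constant along $\iota$. So $\CE_{\tilde K}(\iota)=-E^*f$ follows from
\begin{align}
\pt T_{0\nu}-\nabla^iT_{i\nu}&=-f_\nu, & f_\nu&=F\cdot\pa_\nu z^0,\label{eqT}\\
\pt G_0-\nabla^iG_i&=R:=\tfrac12\pa_s\tr K-f_s, & f_s&=F\cdot\pa_sz^0,\label{eqG}
\end{align}
where $T$ and $K=(K_{\mu\nu})$ are related as in \eqref{stress}. We solve these equations on $W$ up to negligible errors, treating separately the mean in $\theta$ and the remainder. Note that $f_\nu$ and $f_s$ are $O(\vep\la^C)$ and are supported in $1/4\le s\le1/2$. Additional $s$-derivatives cost only constant factors.

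\emph{The oscillating parts.} On functions of mean zero, put
\[
I=\sum_{l=0}^J(-\vep\pa_s)^l\pa_\theta^{-l-1},\qquad\text{so that}\qquad \pt I=1-(-\vep\pa_s\pa_\theta^{-1})^{J+1}.
\]
Since $\pa_\theta^{-1}$ has norm $O(b)$, the last term produces negligible errors. With $\tilde f_\nu=f_\nu-\<f_\nu\>$, the oscillating part of \eqref{eqT} is solved by
\[
T_{ij}=0,\qquad T_{0i}=-I\tilde f_i,\qquad T_{00}=I\big(\nabla^iT_{i0}-\tilde f_0\big).
\]
Once $T$ is known, the oscillating part of \eqref{eqG} is solved by $G_i=0$, $G_0=I(R-\<R\>)$. All of these terms have mean zero and are $O(\vep\la^C)$.

\emph{The mean of \eqref{eqT}.} Let $\mathfrak e=\<(\pt p_2)^2\>-\<(\pt p_1)^2\>$, which has integral zero by \eqref{equal}. By \eqref{means} and $A_1^2+A_2^2=1$,
\[
\<f_0\>=\vep(A_2^2)'\mathfrak e+\vep^3\sum_qA_q'A_q''\<p_q^2\>,\qquad \<f_i\>=\frac{\vep^2}2\,\pa_i\sum_qA_qA_q''\<p_q^2\>.
\]
Lemma \ref{lem-div} gives $S=O(\la^C)$, compactly supported in $\Omega_1$, with $\nabla^i\nabla^jS_{ij}=\mathfrak e$. On functions independent of $\theta$ we have $\pt=\vep\pa_s$. Hence an exact solution is
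\begin{gather*}
T_{00}=-\frac{\vep^2}2\sum_q(A_q')^2\<p_q^2\>,\qquad T_{0i}=\vep(A_2^2)'\nabla^jS_{ij},\\
T_{ij}=\vep^2(A_2^2)''S_{ij}+\frac{\vep^2}2\sum_qA_qA_q''\<p_q^2\>\,g_{ij}.
\end{gather*}
This is $O(\vep\la^C)$. As $T_{0i}$ does not enter the trace, we also see that $\<\tr K\>=O(\vep^2\la^C)$.

\emph{The mean of \eqref{eqG}.} By \eqref{means},
\[
\<f_s\>=\sum_q\Big(\vep(A_q^2)'\<\pt p_q\,\pa_sp_q\>+\vep^2A_q'A_q''\<p_q^2\>\Big).
\]
Using \eqref{equal} and \eqref{means}, we find that $\bar R(s)=\int\<R\>\,dV_\fg$ and its derivatives are $O(\vep\la^{-1/4}+\vep^2\la^C)=O(\vep\la^{-1/4})$. Fix $\chi_2\in C_0^\infty(\Omega_1)$ with integral $1$ that vanishes near $x_0$. We take
\[
G_0=\vep^{-1}\chi_2(x)\int_0^s\bar R,\qquad \nabla^iG_i=\bar R\chi_2-\<R\>,
\]
solving the second equation by Lemma \ref{lem-div}. Then $G_i=O(\vep\la^C)$. The function $G_0$ is $O(\la^{-1/4})$ in $C^N$, with no loss of powers of $\la$, because $\chi_2$ is fixed. It is the only term that does not vanish for $s\ge1/2$, and we cut it off in the range $3/2<s<7/4$.

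Thus $\|\tilde K\|_{C^N}\les\la^{-1/4}+\vep\la^C$, and $\tilde K$ has compact support in $W$. Let $k^{(1)}$ be the tensor of Lemma \ref{lem-real}, multiplied by a cutoff to the set $|w-v^0(\pi w)|\le\La^{-C}$ that equals $1$ on half of this distance. The bound follows from Lemma \ref{lem-inverse} and from $\|\ell\|_{C^N}\les\vep\la^C$. The statements about the support are clear from the construction.
\end{proof}

\section{Amplification}\label{sec-amplify}

We next look at the focusing of $p_2$ at $(t_0,x_0)$. We work in the variables \eqref{rescale}, in which the metric is a constant multiple of $\bg_r$ with $r=1/D$. In this section $\Box$ and $Q$ refer to $\bg_r$. Let
\[
\mathcal C=\{-L\le\tau\le-1/4,\ |\xi|\le3|\tau|+10\}.
\]
On $\mathcal C$ we have $A_1=0$, $A_2=1$ and $\Box p_2=0$.

\begin{prop}\label{prop-amplify}
Equations \eqref{hyp} have a smooth solution $(\psi,Y)$ on $\mathcal C$ whose Cauchy data at $\tau=-L$ are those of $(p_2,Y_*)$. The wave map $u_\sharp=(\psi,\zeta_\sharp)$, where $\zeta_\sharp=e^\psi Y$, satisfies
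\[
\|u_\sharp-u_*\|_{C^N(\mathcal C)}\les\la^{-1/9}.
\]
Moreover, $\psi-p_2$ and $\zeta_\sharp$ are negligible for $\tau\le-L+4$.
\end{prop}
\begin{proof}
Write $\psi=\psi_*+\psi_1$ and $Y=Y_*+Y_1$. Since $\psi_*''=-4e^{2\psi_*}$, the equations are
\begin{align*}
\Box\psi_1&=e^{2\psi_*}\big(e^{2\psi_1}Q(Y,Y)+4\big),\\
\Box Y_1+2\psi_*'\,\pa_\tau Y_1&=-\Box Y_*-2Q(\psi_1,Y_*+Y_1).
\end{align*}
Here $e^{2\psi_*}\le e^{2\tau}$, and both $Q(Y_*,Y_*)+4$ and $\Box Y_*$ are $O(r^2L^2)$. The data of $Y_1$ vanish. Those of $\psi_1$ are $O(L^2\la^{-1/8})$, by \eqref{affine} and $\psi_*=\tau-\log(1+e^{2\tau})$.

For $N\ge3$, with norms taken over the time slices of $\mathcal C$, set
\[
\mathcal A(\tau)=\|\pa_{\tau,\xi}\psi_1\|_{H^N},\qquad \mathcal B(\tau)=\|\psi_1\|_{H^N}+\|\pa_{\tau,\xi}Y_1\|_{H^N}.
\]
The lateral boundary of $\mathcal C$ is spacelike. The coefficient $\psi_*'=-\tanh\tau$ is positive and independent of $\xi$, so the term containing it has a favorable sign in the energy inequality. Commuting $\pa_\xi$ with $\Box$ gives coefficients of size $O(r)$, which are harmless because $rL\ll1$. Hence, as long as $\mathcal A+\mathcal B\le1$,
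\[
\mathcal A(\tau)\les L^C\la^{-1/8}+\int_{-L}^\tau e^{2\tau'}\mathcal B\,d\tau',\qquad \mathcal B(\tau)\les L^C\la^{-1/8}+\int_{-L}^\tau\mathcal A\,d\tau'.
\]
Substituting the first inequality into the second gives
\[
\mathcal B(\tau)\les L^C\la^{-1/8}+\int_{-L}^\tau|\tau'|e^{2\tau'}\mathcal B\,d\tau'.
\]
Since $|\tau|e^{2\tau}$ is integrable on $(-\infty,0)$, Gronwall's inequality yields $\mathcal A+\mathcal B\les L^C\la^{-1/8}$. By continuity, the solution exists on $\mathcal C$ and obeys this bound. We estimate $Y_1$ itself by integrating in $\tau$, and then use Sobolev embedding and the equations. As $L$ is logarithmic in $\la$, this proves the first claim.

For $\tau\le-L+4$ we have $\zeta_\sharp=O(Le^{-L})$. Also, $\psi-p_2$ has zero data and $\Box(\psi-p_2)=O(e^{-2L})$ there. Since $e^{-L}=\vep^{2J}$, and returning to the variables $(t,x)$ costs only powers of $\la$, both functions are negligible.
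\end{proof}

\section{Finite Time Blow-up}\label{sec-blowup}

We can now assemble the solution and remove the remaining errors.

\begin{proof}[Proof of Theorem \ref{thm-step}]
Let $t_1$ and $t_*$ be the times corresponding to $\tau=-L+2$ and $\tau=-1$. Then $\CK=\{-L+2\le\tau<-1,\ |\xi|\le2\varrho\}\subset\mathcal C$.

\emph{Step 1: an approximate solution.} Let $\chi_3(\tau,\xi)$ be a cutoff supported in the part of $\mathcal C$ where $-L<\tau<-L+4$, and equal to $1$ when $-L+1\le\tau\le-L+3$ and $|\xi|\le2L$. For $-1\le t\le t_0+2$ and $x\in\R^3$, put
\[
u^1=\big(v,\ A_1p_1,\ A_2p_2+\chi_3(\psi-p_2),\ \chi_3\zeta_\sharp,\ 0\big),\qquad f=\CE_{h_0+k^{(1)}}(u^1).
\]
For $x\in\Omega_2$, the difference $u^1-u^0\circ\iota$ is negligible, by \eqref{vv0} and Proposition \ref{prop-amplify}. So $f$ is negligible there, by Proposition \ref{prop-transfer}.

If $x\notin\Omega_1$, then $u^1=(v,0,0,0,0)$, and this point lies outside the support of $k^{(1)}$. For $x\in\Omega_2$ this is because $\pi(v(t,x))$ is negligibly close to $\iota(t,x)$, and for $x\notin\Omega_2$ it follows from \eqref{inout}. Hence $f=0$ for $x\notin\Omega_1$. Also $f=0$ for $-L+1\le\tau\le-L+3$, $|\xi|\le2L$. Indeed, $k^{(1)}$ and $k_0[u_*]$ vanish near the corresponding values of $u^1$, while $v$ is a free wave and $u_\sharp$ is a wave map for $h_1$.

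Let $\hat f=\chi_4(t)f$, where $\chi_4=1$ on $[0,t_1]$, and $\chi_4=0$ for $t\le-1/2$ and for $\tau\ge-L+3$. Then $\hat f$ is negligible, and it vanishes near the closure of $\CK$.

\emph{Step 2: an exact solution up to time $t_1$.} We first recover the time itself from $w$. Suppose that $w$ is within $\vep^2$ of $v^0(\iota(t,x))$, and write $\pi w=(\theta',s',x')$. Since $\vep^2\La^C\ll\vep$, there is a unique real $t'\equiv\theta'$ modulo $2\pi b$ with $|\vep t'-s'|<\vep$. The map $\hat\pi(w)=(t',x')$ is a left inverse of $v^0\circ\iota$. By \eqref{vv0}, $\hat\pi\circ v$ differs negligibly from the identity. Therefore
\[
\pi_2=(\hat\pi\circ v)^{-1}\circ\hat\pi
\]
is a left inverse of $v$ on $W_2=(-1,t_0+2)\times\Omega_2$. It is defined within distance $\vep^3$ of $v(W_2)$, and its derivatives are $O(\La^C)$.

With $\hat f_\nu=\hat f\cdot\pa_\nu u^1$, put
\[
T_{ij}=0,\qquad T_{0i}=-\int_{-1}^t\hat f_i,\qquad T_{00}=\int_{-1}^t\big(\nabla^iT_{i0}-\hat f_0\big),
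\]
and cut $T$ off in the range $t_0+1<t<t_0+2$. The associated tensor $K$ is supported in $x\in\overline{\Omega_1}$, and $\CE_K(\id)_\nu=-\hat f_\nu$ for $t\le t_0+1$. Apply Lemma \ref{lem-real} with $W_2$, $\iota=\id$, $E=u^1$, $\pi_2$, $\Theta=dt$, $\hat f$ and $K$. Cut the resulting tensor off to the set $|w-v(\pi_2w)|\le\vep^3/2$, and call it $k^{(2)}$. Then
\[
\|k^{(2)}\|_{C^M}\les\vep^{J-C},
\]
where $C$ depends only on $M$, so we may take $J>C$. By \eqref{inout}, the points $u^1(t,x)$ with $x\notin\Omega_2$ are outside the support of $k^{(2)}$. Hence
\begin{equation}\label{slab}
\CE_{h_0+k^{(1)}+k^{(2)}}(u^1)=0\quad\text{on }[0,t_1]\times\R^3 .
\end{equation}

When $w$ is near $v(\overline\CK)$, we have $k^{(1)}=0$ and $\hat f(\pi_2w)=0$, whatever the other coordinates are. There $k^{(2)}=\pi_2^*K$ is a tensor in the $w$ variables alone, and
\begin{equation}\label{vcone}
v\text{ is a wave map on }\CK\text{ for the metric }|dw|^2+\pi_2^*K .
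\end{equation}

\emph{Step 3: the singularity.} By \eqref{model2} and Proposition \ref{prop-amplify}, $u_\sharp$ embeds $U$, we have $|\zeta_\sharp|>1$ on $U$, and $u_\sharp(\CK\setminus U)$ does not meet $u_\sharp(U)$. Let $\chi_5(w)$ be a cutoff to the ball of radius $\La^{-10}$ about $v(t_0,x_0)$, equal to $1$ on the ball of half that radius. The smaller ball contains $v(\overline\CK)$, since $\CK$ has diameter $O(L/D)$. Set
\[
k^{(3)}=\ep_0\,\chi_5(w)\big(k_r[u_\sharp]-k_0[u_*]\big),\qquad r=1/D .
\]
Lemma \ref{lem-trigger} and Proposition \ref{prop-amplify} give $\|k^{(3)}\|_{C^M}\les\La^C\la^{-1/9}$. This tensor is supported where $|\zeta|>1$, so adding it does not affect \eqref{slab}.

Let $k=k^{(1)}+k^{(2)}+k^{(3)}$, and define
\[
u=u^1\ \text{ on }[0,t_1]\times\R^3,\qquad u=(v,0,u_\sharp,\sigma_*)\ \text{ on }\CK .
\]
The two formulas agree near the base of $\CK$. For $w$ near $v(\CK)$, we see from \eqref{h0} that
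\[
h_0+k=\big(|dw|^2+\pi_2^*K\big)+dz_1^2+h_1+\ep_0\big(h_S+k_r[u_\sharp]\big).
\]
On $\CK$, each of these four terms contributes zero to $\CE(u)$. For the first this is \eqref{vcone}, for the second it is trivial, and for the third it is Proposition \ref{prop-amplify}. For the fourth it is Lemma \ref{lem-trigger}, transported by $u_\sharp\times\id$. So $u$ is a wave map for $h_0+k$.

As $n\to\infty$ we have $\|k\|_{C^M}\to0$. On the support of $k$, the point $w$ is within $2\La^{-10}$ of the set where $w_6=2^{-M}w_1$ and $|w_1|\gtrsim\La^{-2}$. So the support lies in $\CO_M$. The data of $u$ are those of $(\chi_0v^0,p_1,0,0,0)$, and their $C^M$ norm is
\[
O\big(m^C(\La^{-1}+\la^{-1/8})\big)\le\de:=\La^{-1/2}.
\]
Finally, $t_*<1/\vep\approx\La^{1/\eta^2}$, so that $t_*\le\exp(\de^{-1/M})$ for large $n$. Properties (ii) and (iii) are clear from the definition of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
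For each $M$, let $k_M$, $u_M$ and $\de_M$ be given by Theorem \ref{thm-step} with $\ep=2^{-M}\ep_1$. If $\ep_1$ is small, then
\[
h=h_0+\sum_{M\ge1}k_M
\]
converges in $C^\infty$ to a Riemannian metric on $\CN_0$. By (ii), $u_M$ never enters $\CO_{M'}$ when $M'\ne M$. Since $\CE_h$ is linear in $h$, every $u_M$ is a wave map for $h$.

The maps $u_M$ take values in a fixed compact subset of $\CN_0\cong S^1\times\R^{19}$. Embed the product of $\CN_0$ with a flat ball of dimension $\dim\CN-20$ as an open subset of $\CN$. Extend the product metric from a neighborhood of this compact set to all of $\CN$, and let $o$ correspond to the origin.

Suppose that the solution of \eqref{wm} with the data of $u_M$ were smooth on $[0,t_*]\times\R^3$. By uniqueness, it would equal $u_M$ up to time $t_1$. The lateral boundary of $\CK$ is spacelike, so it would also equal $u_M$ on $\CK$. But by (iii), $u_M$ has no limit at the vertex of $\CK$. This contradiction shows that $T_M\le t_*\le\exp(\de_M^{-1/M})$.
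\end{proof}

\end{document}
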